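\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\psg}{\mathrm{PS}_{\Gamma}}
\newcommand{\psq}{\mathrm{PS}_{\Gamma,q}}
\newcommand{\mo}{\mathrm{M}_0(\Gamma,q)}
\newcommand{\sr}{\mathcal{S}_{\mathrm R}}
\newcommand{\sL}{\mathcal{S}_{\mathrm L}}
\newcommand{\aclq}{\operatorname{acl}^{\mathrm{eq}}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\w}{w}
\newcommand{\anchor}{\ooalign{\hfil$\mid$\hfil\cr\lower.6ex\hbox{$\smile$}\cr}}
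\newcommand{\ind}{\mathrel{\anchor}}
\newcommand{\nind}{\not\ind}

\title{The degree of ampleness of right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degree of ampleness of every semi-regular right-angled
building. When all panels are infinite, it equals the length of a longest
induced path in the Coxeter graph. This closes the gap between the bounds of
Baudisch, Martin-Pizarro and Ziegler. When finite panels are allowed, the
theory remains $\omega$-stable, and its degree is given by a separation property
of the Coxeter graph. In particular, an irreducible locally finite
semi-regular right-angled building is CM-trivial exactly when its Coxeter
group is hyperbolic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite graph, whose elements are called \emph{colours}. The
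\emph{right-angled Coxeter group} $W$ with Coxeter graph $\Gamma$ is generated
by one involution for each colour, subject to the condition that non-adjacent
colours commute. A building of type $W$ is a set of chambers carrying an
equivalence relation $\sim_\gamma$ for each colour $\gamma$, whose classes are
the \emph{$\gamma$-panels}; see \cite[Section 2]{BMZ17} for the axioms. For
every family $q=(q_\gamma)_{\gamma\in\Gamma}$ in $\{2,3,\ldots\}\cup\{\infty\}$
there is, up to isomorphism, a unique countable building all of whose
$\gamma$-panels have $q_\gamma$ elements \cite{HP03}. It is called
\emph{semi-regular} of \emph{thickness} $q$, and \emph{locally finite} if every
$q_\gamma$ is finite. We view it as a coloured graph $\mo$. The vertices of
colour $\gamma$ are the residues of type $\Gamma\setminus\{\gamma\}$, and two
vertices of adjacent colours are joined when they have a chamber in common.

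Ampleness, introduced by Pillay \cite{Pi00} and refined by Evans \cite{Ev03},
measures the complexity of forking in a stable theory. A theory is $1$-based
precisely when it is not $1$-ample, and CM-trivial precisely when it is not
$2$-ample, whereas an infinite field is $n$-ample for all $n$. The \emph{degree
of ampleness} is the supremum of those $n$ for which the theory is $n$-ample; it
is $0$ for a $1$-based theory. Generalising a construction of Baudisch and
Pillay \cite{BP00}, Tent \cite{Te14} and Baudisch, Martin-Pizarro and Ziegler
\cite{BMZ14} showed that the free $n$-dimensional pseudospace has degree $n$.
As Tent observed, this is the theory of the building with infinite panels whose
Coxeter graph is the path $[0,n]$ with $n$ edges.

Baudisch, Martin-Pizarro and Ziegler \cite{BMZ17} then treated an arbitrary
graph $\Gamma$, still with infinite panels. They axiomatised the resulting
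theory $\psg$, proved it $\omega$-stable and described forking. Their methods
have since been adapted to curve graphs \cite{DKN}. Write $\ell(\Gamma)$ for the
number of edges of a longest induced path in $\Gamma$, and $r$ for the least
valency of a non-isolated colour. By \cite[Theorem 8.6]{BMZ17}, the degree of
$\psg$ lies between $\ell(\Gamma)$ and $|\Gamma|-r$. These bounds agree for
paths, cycles and complete graphs, but they can be far apart: for a star with
$m\geq2$ leaves they are $2$ and $m$. We know of no later improvement. Our first
result is that the lower bound is always the exact value (\emph{cf.}\
Corollary \ref{C:infinite}).

\begin{thmA}
The theory $\psg$ is $n$-ample if and only if $\Gamma$ contains an induced path
with $n$ edges. Its degree of ampleness is thus $\ell(\Gamma)$.
\end{thmA}

We obtain this as a special case of a theorem with no restriction on the
thickness. Let $\psq$ be the theory of simply connected $\Gamma$-spaces (see
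Section \ref{S:words}) in which every $\gamma$-panel has $q_\gamma$ elements.
The following extends the completeness and stability results of \cite{BMZ17}
(\emph{cf.}\ Theorem \ref{T:complete} and Corollary \ref{C:types}).

\begin{thmB}
For every $q$, the theory $\psq$ is the complete theory of $\mo$, and it is
$\omega$-stable.
\end{thmB}

Finite panels enlarge algebraic closures, and this can lower the degree. Call a
colour $\gamma$ \emph{bounded} if $q_\gamma$ is finite. A \emph{layering of
height $n$} consists of a connected set $\Delta\subset\Gamma$ and pairwise
disjoint non-empty subsets $X_0,\ldots,X_n$ of $\Delta$ such that:
\begin{enumerate}[(L1)]
\item for $j<i<k$, every path in $\Delta$ from $X_j$ to $X_k$ meets $X_i$;
\item every bounded colour in $X_i$ has a neighbour in
  $\Delta\setminus(X_{i-1}\cup X_{i+1})$, where $X_{-1}=X_{n+1}=\emptyset$.
\end{enumerate}
The main result reads as follows (\emph{cf.}\ Theorem \ref{T:main}).

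\begin{thmC}
For $n\geq2$, the theory $\psq$ is $n$-ample if and only if there is a layering
of height $n$. It is $1$-ample if and only if some connected component of
$\Gamma$ has at least three colours, or has two colours which are not both
bounded.
\end{thmC}

For locally finite buildings we deduce (\emph{cf.}\ Corollaries \ref{C:path}
and \ref{C:hyperbolic}):

\begin{thmD}
Suppose that all colours are bounded. If $\Gamma$ is connected, then $\psq$ is
CM-trivial if and only if $W$ is word-hyperbolic. If $\Gamma=[0,m]$ with
$m\geq1$, the degree of ampleness of $\psq$ is $\lfloor(2m-1)/3\rfloor$.
\end{thmD}

We use the calculus of words of \cite{BMZ14,BMZ17} throughout. The upper bounds
in those papers come from following the word which connects a flag to the
successive members of an ample sequence, and counting the colours in its final
segment. We follow a single final letter instead. At each step it is replaced by
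a letter which contains all of its neighbours in a fixed connected set of
colours. This gives a lower bound on a distance in $\Gamma$, and hence an
induced path.

\section{Flags and words}\label{S:words}

This section collects the definitions and results of \cite{BMZ17} which we
need. Numbers refer to the arXiv version of that paper, dated August 2017. The
symbol $\subset$ allows equality.

A \emph{letter} is a non-empty connected subset $s$ of $\Gamma$, and
$\partial s$ consists of $s$ and all neighbours of its elements. Letters $s$ and
$t$ \emph{commute} if $\partial s\cap t=\emptyset$. A \emph{word} $u$ is a finite
sequence of letters, its \emph{support} $|u|$ is their union, and $u^{-1}$ is the
reversed word. Two words commute if each letter of one commutes with each letter
of the other. A \emph{permutation} of a word is obtained by repeatedly exchanging
consecutive commuting letters, and we usually identify a word with its
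permutations. If $u=t\cdot u'$, resp.\ $u=u'\cdot t$, up to permutation, then
$t$ is a \emph{beginning}, resp.\ an \emph{end}, of $u$. A word is
\emph{commuting} if its letters commute pairwise. Its letters are then the
connected components of its support.

A letter $t$ is \emph{(properly) right-absorbed} by $s_1\cdots s_k$ if it is
(properly) contained in some $s_i$ and commutes with $s_{i+1}\cdots s_k$. A word
is (properly) right-absorbed if each of its letters is. Let $\sr(u)$ be the set
of colours $\gamma$ such that $\{\gamma\}$ is right-absorbed by $u$. Two adjacent
colours of $\sr(u)$ occur for the last time in the same letter of $u$, so a
letter is right-absorbed by $u$ exactly when it is contained in $\sr(u)$. Note
that
\begin{equation}\label{E:end}
\sr(u)\cap\partial t=t\quad\text{whenever $t$ is an end of $u$.}
\end{equation}
Left-absorption and the set $\sL(u)=\sr(u^{-1})$ are defined symmetrically. A
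word is \emph{reduced} if it cannot be written as $u\cdot t\cdot v$ with $t$
right-absorbed by $u$ or left-absorbed by $v$.

A \emph{splitting} of $s$ is a possibly empty word whose letters are proper
subsets of $s$. We write $u\prec v$ if, up to permutation, $u$ arises from $v$ by
replacing one or more letters by splittings. This is a well-founded strict
partial order, and $\preceq$ is its reflexive closure. The \emph{non-splitting
reduct} $[z]$ of a word $z$ is the reduced word obtained by permuting and by
deleting letters which stand next to a letter containing them.

\begin{fact}[{\cite[5.5, 5.6, 5.9--5.11]{BMZ17}}]\label{F:words}
Let $u$ and $v$ be reduced words.
\begin{enumerate}
\item The word $[z]$ is unique up to permutation. If $u\preceq z$, then
  $u\preceq[z]$.
\item We have $[u\cdot v]=v$ if and only if $|u|\subset\sL(v)$, and
  $[u\cdot v]=u$ if and only if $|v|\subset\sr(u)$. The word $u$ is commuting if
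  and only if $|u|=\sL(u)$.
\item There are decompositions
  \[u=x\cdot c,\qquad v=y\cdot b,\qquad [u\cdot v]=x\cdot b\]
  such that $y$ is properly right-absorbed by $x$, the word $c$ is left-absorbed
  by $b$, and $c$ commutes with $y$.
\end{enumerate}
\end{fact}

\noindent Part (3) is the Symmetric Decomposition Lemma
\cite[Proposition 5.9]{BMZ17}. In the notation used there, $x=u_1$,
$c=u'\cdot w$, $y=v'$ and $b=w\cdot v_1$.

Consider a graph whose vertices are coloured by $\Gamma$, with edges only between
adjacent colours. A \emph{flag} $F$ selects a vertex $F(\gamma)$ of each colour
$\gamma$, so that vertices of adjacent colours are joined. The graph is a
\emph{$\Gamma$-space} if every vertex and every edge lies in a flag. For
$X\subset\Gamma$, let $F|_X$ be the tuple of vertices of $F$ with colours in $X$,
and write $F\sim_XG$ if $F$ and $G$ agree outside $X$. The $\gamma$-panel of $F$
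is its $\sim_{\{\gamma\}}$-class.

A \emph{weak path} with word $s_1\cdots s_k$ is a sequence of flags
$F_0,\ldots,F_k$ such that $F_{i-1}$ and $F_i$ differ exactly at the colours in
$s_i$. It is a \emph{path} if no step $F_{i-1},F_i$ can be replaced by a weak path
whose word is a splitting of $s_i$. It is \emph{reduced} if its word is. A
$\Gamma$-space is \emph{simply connected} if it has no non-trivial closed reduced
path. This is an elementary property \cite[Theorem 3.26]{BMZ17}.

\begin{fact}[{\cite[3.4, 3.7, 3.9, 3.11, 3.19, 3.27]{BMZ17}}]\label{F:paths}
The following hold in every simply connected $\Gamma$-space.
\begin{enumerate}
\item Any two flags $F$ and $G$ are connected by a reduced path. Its word
  $\w(F,G)$ is unique up to permutation, and each permutation is the word of such
  a path. The support of $\w(F,G)$ is the set of colours at which $F$ and $G$
  differ.
\item If a weak path from $F$ to $G$ has word $z$, then $\w(F,G)\preceq z$. In
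  particular $\w(F,H)\preceq\w(F,G)\cdot\w(G,H)$.
\item If $\w(G,H)$ is properly right-absorbed by $\w(F,G)$, then
  $\w(F,H)=\w(F,G)$.
\item The vertices of two given adjacent colours form a forest.
\end{enumerate}
\end{fact}

A non-empty induced subgraph $D$ of a $\Gamma$-space $M$ is \emph{nice} if it is
a union of flags and every path in the sense of $D$ is a path in the sense of
$M$. Single flags, elementary substructures and unions of chains of nice sets
are nice, and niceness is transitive. Given a flag $G$ in $D$ and a letter $s$, a
\emph{simple extension} of $D$ of type $(s,G)$ is a graph $D\cup F$, where $F$ is
a flag with $F\sim_sG$, the vertices $F|_s$ are new, and the only new edges are
those of $F$. It is unique up to isomorphism over $D$.

\begin{fact}[{\cite[4.6, 4.7, 4.9]{BMZ17}}]\label{F:nice}
Let $D$ be nice in a simply connected $\Gamma$-space $M$.
\begin{enumerate}
\item Let $G\subset D$ and $F\sim_sG$ be flags. Then $D\cup F$ is nice and a
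  simple extension of type $(s,G)$ if and only if no weak path from $F$ to a flag
  of $D$ has a splitting of $s$ as its word.
\item Every vertex of $M$ can be reached from $D$ by finitely many simple
  extensions, all of them nice in $M$.
\end{enumerate}
\end{fact}

The theory $\psg$ states that the structure is a simply connected $\Gamma$-space
with infinite panels.

\begin{fact}[{\cite[4.14, 6.1, 6.19, 7.16, 7.24]{BMZ17}}]\label{F:rich}
The theory $\psg$ is complete and $\omega$-stable. The following hold in a
sufficiently saturated model.
\begin{enumerate}
\item Let $F$ be a flag, $D$ a nice set and $G\subset D$ a flag. The word
  $\w(F,G)$ is $\preceq$-minimal among the words $\w(F,H)$, for $H\subset D$, if
  and only if it is the smallest one, if and only if
  \[\w(F,H)=[\w(F,G)\cdot\w(G,H)]\quad\text{for all flags $H\subset D$.}\]
  Such a flag $G$ is called a \emph{base-point} of $F$ over $D$.
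\item (Wobbling Lemma.) If $u\cdot v$ is reduced, $\w(F,K)=\w(F,K')=u$ and
  $\w(K,H)=\w(K',H)=v$, then $K\sim_{\sr(u)\cap\sL(v)}K'$.
\item Every finite tuple $a$ lies in a finite nice set $N$, its \emph{nice
  hull}, such that each nice set containing $a$ has a nice subset isomorphic to
  $N$ over $a$.
\item The type of a tuple of flags $(F_1,\ldots,F_k)$ is determined by the words
  $\w(F_i,F_j)$.
\end{enumerate}
\end{fact}

If $G$ is a base-point of $F$ over $D$, then
\begin{equation}\label{E:base}
F(\gamma)\in D\iff\gamma\notin|\w(F,G)|.
\end{equation}
Indeed, if $F(\gamma)$ lies in a flag $H\subset D$, then $\gamma$ does not occur
in $\w(F,H)$, and $\w(F,G)\preceq\w(F,H)$. The converse is clear.

\section{The theory $\psq$}\label{S:theory}

\begin{definition}
The models of $\psq$ are the simply connected $\Gamma$-spaces in which every
$\gamma$-panel has $q_\gamma$ elements (infinitely many, if $q_\gamma=\infty$). A
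letter is \emph{large} unless it consists of a single bounded colour.
\end{definition}

The graph $\mo$ is a model, by the argument of \cite[Theorem 3.16]{BMZ17}. Its
flags correspond to the chambers of the building
\cite[Lemma 2.13 and Theorem 2.17]{BMZ17}. Flags with $F\sim_sG$ are connected by
a gallery with colours in $s$, so all letters of a path are singletons. Thus
reduced paths are reduced galleries, and a non-trivial reduced gallery is never
closed.

\begin{lemma}\label{L:large}
Let $M$ be a $\kappa$-saturated model of $\psq$, where $\kappa$ is infinite. Let
$D$ be a nice subset of size less than $\kappa$, let $G\subset D$ be a flag and
$s$ a large letter. Then $D$ has a nice simple extension of type $(s,G)$ in $M$.
\end{lemma}

\begin{proof}
We look for a flag $F\sim_sG$ as in Fact \ref{F:nice}(1). If $s$ is a singleton,
the corresponding panel of $G$ has at least $\kappa$ elements, and any of them
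not contained in $D$ will do.

Suppose that $|s|\geq2$. By saturation it suffices to deal with finitely many
flags $H\subset D$, and with splittings of length at most some $k\geq1$. Let $l$
bound the lengths of the words $\w(H,G)$ for these flags. Choose a walk
$\gamma_1,\ldots,\gamma_m$ in $s$, with consecutive colours adjacent, which is a
concatenation of $k+l$ blocks each visiting all of $s$. The word
$y=\{\gamma_1\}\cdots\{\gamma_m\}$ is reduced and has no permutation other than
itself. As all panels have at least two elements, there is a flag $F$ with
$\w(F,G)=y$.

Assume that a weak path from $F$ to one of the flags $H$ has as its word a
splitting $z$ of $s$ of length at most $k$. Then $\w(H,G)\preceq z^{-1}\cdot y$ is
also a splitting of $s$, and $y\preceq z\cdot\w(H,G)$. So $y$ is a concatenation
of at most $k+l$ subwords with supports properly contained in $s$. One of these
subwords contains a whole block, which is a contradiction.
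\end{proof}

\begin{theorem}\label{T:complete}
Every isomorphism between finite nice subsets of two models of $\psq$ is
elementary. In particular $\psq$ is complete.
\end{theorem}

\begin{proof}
We run the back-and-forth argument of \cite[Theorem 4.12]{BMZ17} in
$\omega$-saturated elementary extensions. By Fact \ref{F:nice}(2), it is enough to
extend an isomorphism $f\colon D\to D'$ of finite nice sets to a nice simple
extension of $D$, say of type $(s,G)$, keeping the image nice. For large $s$,
apply Lemma \ref{L:large}. Otherwise $s=\{\gamma\}$ with $\gamma$ bounded, and
fewer than $q_\gamma$ flags of the $\gamma$-panel of $G$ lie in $D$. The same
holds for $f(G)$ and $D'$, and any missing flag yields the required extension, by
Fact \ref{F:nice}(1). Completeness follows, since any two flags are isomorphic
nice sets.
\end{proof}

\begin{lemma}\label{L:embed}
Every model $M$ of $\psq$ is a nice subset of some model $M^\infty$ of $\psg$,
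which may be taken as saturated as we wish.
\end{lemma}

\begin{proof}
By Fact \ref{F:nice}(2), the space $M$ is the union of a continuous chain of nice
sets, which starts with a flag and proceeds by simple extensions. For $\psg$ all
letters are large. So Lemma \ref{L:large} copies this chain, step by step, onto a
chain of nice subsets of any $|M|^+$-saturated model of $\psg$.
\end{proof}

The words $\w(F,G)$ are the same in $M$ and in $M^\infty$, and a subset of $M$ is
nice in $M$ if and only if it is nice in $M^\infty$. Hence parts (1) and (2) of
Fact \ref{F:rich}, as well as \eqref{E:base}, hold in all models of $\psq$.

\begin{cor}\label{C:types}
The theory $\psq$ is $\omega$-stable. The type of a tuple of flags
$(F_1,\ldots,F_k)$ is determined by the words $\w(F_i,F_j)$.
\end{cor}

\begin{proof}
Let $a$ and $a'$ be finite tuples of $M$ with the same type in $M^\infty$. An
automorphism of $M^\infty$ which maps $a$ to $a'$ maps a nice hull of $a$ to a
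nice hull of $a'$. Since $M$ is nice in $M^\infty$, it contains nice copies of
these hulls over $a$ and over $a'$ respectively. By Theorem \ref{T:complete}, the
tuples $a$ and $a'$ have the same type in $M$. Both assertions therefore follow
from the corresponding ones for $\psg$.
\end{proof}

\section{Forking}\label{S:forking}

From now on we work in a sufficiently saturated model of $\psq$, and
\emph{model} means small elementary substructure. General facts on forking can be
found in \cite{TZ12}. The first two statements extend results of
\cite[Sections 6 and 7]{BMZ17} to arbitrary thickness.

\begin{prop}\label{P:forking}
Let $G$ be a base-point of the flag $F$ over the model $B$, and let $u=\w(F,G)$.
\begin{enumerate}
\item Every end of $u$ is large.
\item For a model $B'\supset B$, we have $F\ind_BB'$ if and only if $G$ is a
  base-point of $F$ over $B'$.
\item The tuple $G|_{\Gamma\setminus\sr(u)}$ is a canonical base of $\tp(F/B)$.
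\end{enumerate}
\end{prop}

\begin{proof}
(1) A model contains every finite panel through one of its flags. If
$u=u'\cdot\{\gamma\}$ with $\gamma$ bounded, then $u'\prec u$ connects $F$ to a
flag of $B$, against minimality.

(2) Suppose that $F\ind_BB'$, and that $z=\w(F,H)\prec u$ for some flag
$H\subset B'$. The existence of a weak path with word $z$ is expressed by a
formula, and $\tp(H/BF)$ is finitely satisfiable in $B$. So
$\w(F,H')\preceq z\prec u$ for some $H'\subset B$, which is impossible. Thus $G$
is a base-point over $B'$. For the converse, observe that a base-point and its
word determine the type over $B'$, by Fact \ref{F:rich}(1) and
Corollary \ref{C:types}.

(3) By (2), the global non-forking extension $\mathbf p$ of $\tp(F/B)$ is the type
of a flag with base-point $G$ and word $u$. An automorphism $\sigma$ fixes
$\mathbf p$ if and only if $\sigma(G)$ is a base-point as well, that is,
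$[u\cdot\w(G,\sigma(G))]=u$. By Fact \ref{F:words}(2), this means that
$G\sim_{\sr(u)}\sigma(G)$.
\end{proof}

\begin{cor}\label{C:oneflag}
If $A$ and $B$ are models containing the model $C$, and $B\nind_CA$, then
$F\nind_CA$ for some flag $F\subset B$.
\end{cor}

\begin{proof}
Let $B'$ realise the non-forking extension of $\tp(B/C)$ to $A$. If every flag of
$B$ is independent from $A$ over $C$, then it has the same type over $A$ as the
corresponding flag of $B'$, by stationarity. Corollary \ref{C:types} gives
$\tp(B/A)=\tp(B'/A)$, so $B\ind_CA$.
\end{proof}

We next describe independence and algebraic closure inside a single flag.

\begin{definition}
The \emph{closure} $\overline X$ of $X\subset\Gamma$ is obtained by adding to $X$
every bounded colour all of whose neighbours lie in $X$. The set $X$ is
\emph{closed} if $X=\overline X$.
\end{definition}

The complement of $\overline X$ is the union of the large components of
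$\Gamma\setminus X$, so $\overline X$ is closed. For
$\gamma\in\overline X\setminus X$, there are only $q_\gamma$ vertices of colour
$\gamma$ joined to all the relevant vertices of $F|_X$. Hence
$F|_{\overline X}\subset\acl(F|_X)$ for every flag $F$.

\begin{lemma}\label{L:wobble}
Suppose that $\w(F,K)=u$ and $\w(K,H)=v$, with $u\cdot v$ reduced. Then
$K(\gamma)$ is algebraic over $FH$, unless $\gamma$ lies in a large component of
$\sr(u)\cap\sL(v)$.
\end{lemma}

\begin{proof}
Let $X$ be the complement of $\sr(u)\cap\sL(v)$. By the Wobbling Lemma, $K|_X$ is
definable over $FH$. So $K|_{\overline X}$ is algebraic over $FH$.
\end{proof}

\begin{lemma}\label{L:generic}
Let $X$ be closed, let $x$ be the commuting word with support
$\Gamma\setminus X$, and let $G$ be a flag. The type $\tp(G/G|_X)$ is stationary.
If $F$ realises its non-forking extension to a model $B\supset G$, then $G$ is a
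base-point of $F$ over $B$, and $\w(F,G)=x$.
\end{lemma}

\begin{proof}
Write $x=s_k\cdots s_1$. All these letters are large. Starting from $F_0=G$ and
$D_0=B$, Lemma \ref{L:large} gives nice simple extensions $D_j=D_{j-1}\cup F_j$ of
type $(s_j,F_{j-1})$. By Fact \ref{F:nice}(1), the flag $F_{j-1}$ is a base-point
of $F_j$ over $D_{j-1}$, with word $s_j$. Hence $\w(F_k,H)=[x\cdot\w(G,H)]$ for all
flags $H\subset B$. So $G$ is a base-point of $F_k$ over $B$, with word $x$.

As $\sr(x)=\Gamma\setminus X$, the tuple $G|_X$ is a canonical base of
$\tp(F_k/B)$. This type is therefore the unique non-forking extension of its
restriction to $G|_X$. That restriction is $\tp(G/G|_X)$, because $F_k|_X=G|_X$
and all flags have the same type.
\end{proof}

\begin{prop}\label{P:flag}
Let $F$ be a flag.
\begin{enumerate}
\item For $X,Y\subset\Gamma$,
  \[\aclq(F|_X)\cap\aclq(F|_Y)=\aclq(F|_{\overline X\cap\overline Y}).\]
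\item If $U$ is a union of components of $\Gamma\setminus Z$, then
  $F|_U\ind_{F|_Z}F|_{\Gamma\setminus U}$.
\item If $\gamma$ and $\delta$ are distinct colours of a letter $\Delta$, then
  $F(\gamma)\nind_{F|_{\Gamma\setminus\Delta}}F(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $X$ and $Y$ are closed. Put $Z=X\cap Y$, and let $E$ be the
left-hand side. It contains $\aclq(F|_Z)$. Choose a model $B$ with
$E\subset B^{\mathrm{eq}}$ and $B\ind_EF$. Let $G$ be a base-point of $F$ over $B$,
with word $u$. Since $F|_Z\subset B$, we have $|u|\subset\Gamma\setminus Z$ by
\eqref{E:base}.

Let $F'$ realise the non-forking extension of $\tp(F/F|_X)$ to a model containing
$BF$. As $F\ind_{F|_X}B$, stationarity gives $\tp(F'/B)=\tp(F/B)$, and so
$\w(F',G)=u$. On the other hand, Lemma \ref{L:generic} gives $\w(F',G)=[x\cdot u]$,
where $x$ is the commuting word with support $\Gamma\setminus X$. Thus
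$\Gamma\setminus X\subset\sL(u)$, and in the same way
$\Gamma\setminus Y\subset\sL(u)$. It follows that
\[\Gamma\setminus Z\subset\sL(u)\subset|u|\subset\Gamma\setminus Z,\]
so $u$ is the commuting word with support $\Gamma\setminus Z$. The canonical base
of $\tp(F/B)$ is then $G|_Z=F|_Z$. Hence $F\ind_{F|_Z}B$. Since $E$ is algebraic
both over $F$ and over $B$, it is algebraic over $F|_Z$.

(2) Every realisation of $\tp(F|_U/F|_Z)$ forms a flag together with
$F|_{\Gamma\setminus U}$, and all flags have the same type. So this type has only
one extension to $F|_{\Gamma\setminus U}$, which must be non-forking.

(3) The set $X=\Gamma\setminus\Delta$ is closed. Let $F'$ realise the non-forking
extension of $\tp(F/F|_X)$ to a model containing $F$, so that $\w(F',F)=\Delta$.
Assume that $F(\gamma)\ind_{F|_X}F(\delta)$. By stationarity, $F'(\gamma)$ and
$F(\gamma)$ have the same type over $F(\delta)$, so some flag $H$ contains
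$F'(\gamma)$ and $F(\delta)$. Then $\Delta\preceq\w(F',H)\cdot\w(H,F)$, although
each letter on the right misses $\gamma$ or $\delta$. This is a contradiction.
\end{proof}

\section{Ampleness}\label{S:ample}

We use the same definition as \cite{BMZ17}.

\begin{definition}[\cite{Pi00,Ev03}]\label{D:ample}
A stable theory is \emph{$n$-ample} if, after naming parameters, one can find
tuples $a_0,\ldots,a_n$ with:
\begin{enumerate}
\item $\aclq(a_0\ldots a_{i-1}a_i)\cap\aclq(a_0\ldots a_{i-1}a_{i+1})
  =\aclq(a_0\ldots a_{i-1})$ for $0\leq i<n$;
\item $a_{i+1}\ind_{a_i}a_0\ldots a_{i-1}$ for $1\leq i<n$;
\item $a_n\nind a_0$.
\end{enumerate}
\end{definition}

A layering yields such tuples inside one flag.

\begin{prop}\label{P:lower}
If there is a layering of height $n\geq1$, then $\psq$ is $n$-ample.
\end{prop}

\begin{proof}
Let $(\Delta,X_0,\ldots,X_n)$ be a layering and $F$ a flag. Name the vertices of
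$F|_{\Gamma\setminus\Delta}$, and put $a_i=F|_{X_i}$. Condition (3) of
Definition \ref{D:ample} follows from Proposition \ref{P:flag}(3). Condition (2)
follows from (L1) and Proposition \ref{P:flag}(2), applied to
$Z=(\Gamma\setminus\Delta)\cup X_i$ and the union $U$ of those components of
$\Delta\setminus X_i$ which meet $X_{i+1}$.

For condition (1), put $Y=(\Gamma\setminus\Delta)\cup X_0\cup\dots\cup X_{i-1}$. By
Proposition \ref{P:flag}(1), it suffices to show that every colour
$\gamma\notin Y$ in $\overline{Y\cup X_i}\cap\overline{Y\cup X_{i+1}}$ belongs to
$\overline Y$. If $\gamma\in X_i$, then $\gamma$ is bounded and all its neighbours
lie in $Y\cup X_{i+1}$. By (L1), those in $\Delta$ lie in $X_{i-1}\cup X_{i+1}$,
which contradicts (L2). Similarly, if $\gamma\in X_{i+1}$, then $\gamma$ is bounded
and all its neighbours in $\Delta$ lie in $X_i$, again contradicting (L2). So
$\gamma$ lies in neither set. It is then bounded, with all its neighbours in
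$(Y\cup X_i)\cap(Y\cup X_{i+1})=Y$.
\end{proof}

For the converse, we first replace the tuples by models. The next lemma is a
variant of \cite[Remarks 2.3 and 2.5]{BMZ14}. We give the proof, since we need
(c) for $j=i+2$ as well as for $j=n$.

\begin{lemma}\label{L:models}
If a stable theory is $n$-ample, there are models $C\subset A_0,\ldots,A_n$ such
that:
\begin{enumerate}[(a)]
\item $A_j\ind_{A_{i+1}}A_i$ for $i+2\leq j\leq n$;
\item $A_i\cap A_{i+1}=C$ for $i<n$;
\item $\aclq(A_iA_{i+1})\cap\aclq(A_iA_j)=\aclq(A_i)$ for $i+2\leq j\leq n$;
\item $A_n\nind_CA_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two standard observations. Write $Z=\aclq(X)\cap\aclq(Y)$.
\begin{enumerate}
\item[($\alpha$)] If $D\ind_XY$, then $\aclq(DX)\cap\aclq(Y)=Z$.
\item[($\beta$)] If $D\ind_XY$ and $D\ind_YX$, then
  $\aclq(DX)\cap\aclq(DY)=\aclq(DZ)$.
\end{enumerate}
In ($\alpha$), an element $e$ of the left-hand side satisfies $e\ind_Xe$. In
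($\beta$), the canonical base of the strong type of $De$ over $XY$ lies in $Z$,
whence $e\ind_{DZ}X$ and $e\in\aclq(DZ)$.

Take $a_0,\ldots,a_n$ as in Definition \ref{D:ample}. Enlarge the set of
parameters to a model $C$ independent from $a_0\ldots a_n$ over it. The three
conditions persist, the first by ($\beta$). Now replace the tuples $a_k$, one at a
time, by models $A_k\supset Ca_k$ independent from all the other tuples over
$Ca_k$. Conditions (2) and (3) are preserved, by transitivity and monotonicity.
The instance of (1) with index $i$ is preserved by ($\beta$) if $k<i$, and by
($\alpha$) if $k\in\{i,i+1\}$. So $A_0,\ldots,A_n$ satisfy
Definition \ref{D:ample} over $C$, and (d) holds.

By transitivity, condition (2) yields
$A_{i+1}\ldots A_n\ind_{A_i}A_0\ldots A_{i-1}$ for all $i$. This gives (a).

Let $e\in A_i\cap A_{i+1}$, with $i\geq1$. By (1), the element $e$ is algebraic
over $A_0\ldots A_{i-1}$. Since $A_i\ind_{A_{i-1}}A_0\ldots A_{i-1}$, it lies in
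$A_{i-1}\cap A_i$. Descending to $A_0\cap A_1=C$, we obtain (b).

Finally, let $e$ belong to the left-hand side of (c). As
$A_j\ind_{A_iA_{i+2}}A_{i+1}$, we have $e\in\aclq(A_iA_{i+2})$ by ($\alpha$).
Condition (1) gives $e\in\aclq(A_0\ldots A_i)$. Since
$A_{i+1}\ind_{A_i}A_0\ldots A_i$, a second use of ($\alpha$) gives
$e\in\aclq(A_i)$.
\end{proof}

The next lemma describes one step along such a sequence of models. For infinite
panels, parts (1) and (2) are contained in \cite[Lemma 8.5]{BMZ17} and its proof.
Parts (3) and (4) are what will allow us to follow a single letter.

\begin{lemma}\label{L:step}
Let $A$ and $B$ be models and $F$ a flag, with $F\ind_BA$ and
$\acl(AB)\cap\acl(AF)=A$. Let $G$ be a base-point of $F$ over $B$, and $H$ a
base-point of $G$ over $A$. Decompose $\w(F,G)=x\cdot c$ and $\w(G,H)=y\cdot b$ as
in Fact \ref{F:words}(3). Then:
\begin{enumerate}
\item The flag $H$ is a base-point of $F$ over $A$, and $\w(F,H)=x\cdot b$.
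\item The word $b$ is commuting.
\item Every colour in $|b|\setminus(|c|\cup|y|)$ lies in a large component of
  $\sr(x)\cap|b|$.
\item Every letter of $b$ contains an end of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{P:forking}(2), the flag $G$ is a base-point of $F$ over
some model containing $AB$. So for each flag $H'\subset A$,
\[\w(F,H')=[\w(F,G)\cdot\w(G,H')]=[\w(F,G)\cdot\w(G,H)\cdot\w(H,H')]
=[x\cdot b\cdot\w(H,H')],\]
which proves (1).

Choose flags $F'$ and $L$ on reduced paths
\[F\xrightarrow{x}F'\xrightarrow{c}G\quad\text{and}\quad
G\xrightarrow{y}L\xrightarrow{b}H.\]
Since $c$ and $y$ commute, there is a flag $K$ with $\w(F',K)=y$ and $\w(K,L)=c$.
Fact \ref{F:paths}(3) gives $\w(F,K)=x$. Moreover $\w(K,H)\preceq[c\cdot b]=b$, and
equality holds because $x\cdot b=\w(F,H)\preceq x\cdot\w(K,H)$. We thus have
reduced paths
\[F\xrightarrow{x}K\xrightarrow{b}H\quad\text{and}\quad
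G\xrightarrow{y}L\xrightarrow{b}H,\qquad\text{with }K\sim_{|c|}L.\]
The flag $H$ is a base-point of $L$ over $A$, since a word smaller than $b$ from
$L$ to $A$ would give a word smaller than $y\cdot b$ from $G$ to $A$. By
\eqref{E:base},
\begin{equation}\label{E:KL}
K(\gamma)=L(\gamma)\notin A\quad\text{for all }\gamma\in|b|\setminus|c|.
\end{equation}

(2) Suppose that $\gamma\in|b|\setminus\sL(b)$. Then $\gamma\notin|c|$, for $c$ is
left-absorbed by $b$. By Lemma \ref{L:wobble}, the vertex $K(\gamma)=L(\gamma)$ is
algebraic both over $FH$ and over $GH$. It therefore lies in $A$, contradicting
\eqref{E:KL}. So $|b|=\sL(b)$, and $b$ is commuting.

(3) For such a colour $\gamma$, the vertex $K(\gamma)=L(\gamma)=G(\gamma)$ lies in
$B\setminus A$. So it is not algebraic over $FH$, and Lemma \ref{L:wobble}
applies.

(4) Let $t$ be a letter of $b$, and assume that it is disjoint from $|c|$. As
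$|y|\subset\sr(x)$, part (3) gives $t\subset\sr(x)$. This is impossible, because
$t$ is a beginning of $b$ and $x\cdot b$ is reduced. So $t$ meets $|c|$. Each
letter of $c$ lies in one of the pairwise commuting letters of $b$. Hence the last
letter of $c$ which meets $t$ is contained in $t$, and is an end of $c$.
\end{proof}

\begin{prop}\label{P:upper}
If $\psq$ is $n$-ample, with $n\geq2$, then there is a layering of height $n$.
\end{prop}

\begin{proof}
Take $C,A_0,\ldots,A_n$ as in Lemma \ref{L:models}. By Corollary \ref{C:oneflag},
there is a flag $F_n\subset A_n$ with $F_n\nind_CA_0$. For $i=n-1,\ldots,0$, choose
a base-point $F_i$ of $F_{i+1}$ over $A_i$, and put
\[v_i=\w(F_{i+1},F_i),\qquad u_i=\w(F_n,F_i).\]
Apply Lemma \ref{L:step} to $(A,B,F)=(A_i,A_{i+1},F_n)$, successively for
$i=n-2,\ldots,0$. It shows that $F_i$ is a base-point of $F_n$ over $A_i$, and it
provides decompositions
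\[u_{i+1}=x_i\cdot c_i,\qquad v_i=y_i\cdot b_i,\qquad u_i=x_i\cdot b_i
\qquad(0\leq i\leq n-2).\]
Here $b_i$ is commuting, $|c_i|\subset|b_i|$, $|y_i|\subset\sr(x_i)$, and $y_i$
commutes with $c_i$.

By \eqref{E:base} and $A_i\cap A_{i+1}=C$, a colour $\gamma$ lies outside $|v_i|$ if
and only if $F_{i+1}(\gamma)\in C$. In that case $F_i(\gamma)=F_{i+1}(\gamma)$ lies
in $C$ too. Therefore
\[|v_0|\subset|v_1|\subset\dots\subset|v_{n-1}|.\]

\smallskip\noindent\emph{Step 1: the set $\Delta$.}
Since $F_n\nind_CA_0$, the canonical base of $\tp(F_n/A_0)$ is not contained in
$C$. So there is a colour $\gamma_0\notin\sr(u_0)$ with $F_0(\gamma_0)\notin C$. In
particular $\gamma_0\in|v_0|$. As $|b_0|\subset\sr(u_0)$, we have
\[\gamma_0\in|y_0|\setminus|b_0|\subset\sr(x_0).\]
Since $\gamma_0\notin\sr(x_0\cdot b_0)$, it has a neighbour in some letter $t_0$ of
$b_0$. Let $Q$ be the component of $|y_0|$ containing $\gamma_0$, and put
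\[\Delta=Q\cup t_0.\]
This set is connected, and it is contained in every $|v_i|$.

The letter $Q$ is large. Otherwise $\gamma_0$ is bounded and $Q=\{\gamma_0\}$. Then
$\{\gamma_0\}$ is a beginning of the reduced word $v_0$, and no other letter of
$v_0$ contains $\gamma_0$. So $F_0(\gamma_0)$ belongs to a flag in the finite
$\gamma_0$-panel of $F_1$, and hence to $A_0\cap A_1=C$, a contradiction.

\smallskip\noindent\emph{Step 2: a chain of letters.}
We construct letters $t_0\supset t_1\supset\dots\supset t_{n-1}$ such that, for
$i\leq n-2$, the letter $t_i$ occurs in $b_i$ and $t_{i+1}\subset|c_i|$. Given
$t_i$, Lemma \ref{L:step}(4) yields an end $t\subset t_i$ of $c_i$. It is an end of
$u_{i+1}$.

Suppose first that $i+1\leq n-2$. We put $t_{i+1}=t$, and must check that $t$ is a
letter of $b_{i+1}$. If not, it is an end of $x_{i+1}$ which commutes with
$b_{i+1}$. As $\Delta$ is connected and $\gamma_0\notin t$, there is a colour
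$\delta\in\Delta\cap\partial t\setminus t$. Then $\delta\notin|b_{i+1}|$, and
$\delta\notin\sr(x_{i+1})\supset|y_{i+1}|$ by \eqref{E:end}. This contradicts
$\Delta\subset|v_{i+1}|$.

If $i+1=n-1$, let $t_{n-1}$ be the component of $|c_{n-2}|$ containing $t$. It is a
connected subset of $|b_{n-2}|$, so it lies in $t_{n-2}$. It is large, because $t$
is large by Proposition \ref{P:forking}(1). It also contains a beginning of
$c_{n-2}$, which is not right-absorbed by $x_{n-2}$, since
$x_{n-2}\cdot c_{n-2}$ is reduced. So we may fix a colour
\[\gamma_n\in t_{n-1}\setminus\sr(x_{n-2}).\]

The main property of the chain is that
\begin{equation}\label{E:chain}
\partial t_{i+1}\cap|y_i|=\emptyset\quad\text{and}\quad
\Delta\cap\partial t_{i+1}\subset t_i\qquad(0\leq i\leq n-2).
\end{equation}
The first assertion holds because $y_i$ commutes with $c_i$. A colour in
$\Delta\cap\partial t_{i+1}$ consequently lies in $|v_i|\setminus|y_i|\subset|b_i|$.
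It also lies in $\partial t_i$, and hence in $t_i$, for $b_i$ is commuting.

\smallskip\noindent\emph{Step 3: the layers.}
Put $X_0=\{\gamma_0\}$ and $X_n=\{\gamma_n\}$. For $0<i<n$, let
\[X_i=\{\gamma\in\Delta\cap\partial t_i\mid
\gamma\text{ has a neighbour in }\Delta\setminus\partial t_i\}.\]
By construction and \eqref{E:chain},
\[X_i\cap t_i=\emptyset\quad\text{and}\quad X_{i+1}\subset t_i
\qquad(0\leq i<n).\]
So the sets $X_i$ are pairwise disjoint. Let $j<i<k$. Then $X_k\subset t_i$, whereas
$X_j$ is disjoint from $\partial t_i$, since
$\Delta\cap\partial t_i\subset t_{i-1}\subset t_j$. A path in $\Delta$ from $X_j$ to
$X_k$ thus enters $\partial t_i$, and its first colour there belongs to $X_i$. This
proves (L1). Applied to a path from $\gamma_0$ to $\gamma_n$, it also shows that no
$X_i$ is empty. If no colour is bounded, the proof is now complete.

\smallskip\noindent\emph{Step 4: condition \textup{(L2)}.}
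If $\gamma_0$ is bounded, it has a neighbour in the large letter $Q$, which is
disjoint from $X_1$ by \eqref{E:chain}. If $\gamma_n$ is bounded, it has a neighbour
in the large letter $t_{n-1}$, which is disjoint from $X_{n-1}$.

Now let $\gamma\in X_i$ be bounded, with $0<i<n$. Choose a neighbour $\delta$ of
$\gamma$ in $\Delta\setminus\partial t_i$. Then $\delta\notin X_{i+1}$. If
$\delta\in t_{i-1}$, then also $\delta\notin X_{i-1}$, and we are done. Assume
therefore that $\delta\notin t_{i-1}$.

Apply Lemma \ref{L:step} to $(A,B,F)=(A_{i-1},A_i,F_{i+1})$, obtaining
decompositions
\[v_i=x\cdot c,\qquad v_{i-1}=y\cdot b.\]
For $i=n-1$ we have $v_i=u_i$, and we take the decomposition already chosen, so that
$x=x_{n-2}$ and $y=y_{n-2}$.

We first claim that $\gamma\notin|y|$. For $i=n-1$, this follows from
\eqref{E:chain}. For $i<n-1$, the letter $t_i$ is an end of $v_i$, and
$\gamma\in\partial t_i\setminus t_i$. So $\gamma\notin\sr(v_i)$ by \eqref{E:end},
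whereas $|y|\subset\sr(x\cdot c)=\sr(v_i)$. This proves the claim.

Since $\gamma\in|v_{i-1}|$, it lies in a letter of $b$. This letter and $t_{i-1}$ are
ends of $v_{i-1}$ containing $\gamma$, so they coincide. As $b$ is commuting, every
neighbour of $\gamma$ in $|b|$ therefore lies in $t_{i-1}$. In particular
$\delta\notin|b|$, so $\delta\in|y|$. Since $c$ commutes with $y$, we conclude that
$\gamma\notin|c|$.

By Lemma \ref{L:step}(3), the bounded colour $\gamma$ has a neighbour $\varepsilon$
such that $\{\gamma,\varepsilon\}\subset\sr(x)\cap|b|$. Then
$\varepsilon\in t_{i-1}\subset\Delta\setminus X_{i-1}$, and it remains to see that
$\varepsilon\notin X_{i+1}$. For $i=n-1$, this holds because
$\gamma_n\notin\sr(x)$. For $i<n-1$, note that $\{\gamma,\varepsilon\}$ is
right-absorbed by $x$, so it is contained in a letter of $v_i=y_i\cdot b_i$. This is
a letter of $y_i$, because $\gamma\in\partial t_i\setminus t_i$ does not occur in the
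commuting word $b_i$. By \eqref{E:chain}, we get
$\varepsilon\notin\partial t_{i+1}\supset X_{i+1}$.
\end{proof}

\begin{theorem}\label{T:main}
For $n\geq2$, the theory $\psq$ is $n$-ample if and only if there is a layering of
height $n$. It is $1$-ample if and only if some component of\/ $\Gamma$ has at least
three colours, or has two colours which are not both bounded.
\end{theorem}

\begin{proof}
The first assertion combines Propositions \ref{P:lower} and \ref{P:upper}.

Suppose that $\psq$ is $1$-ample. Lemma \ref{L:models} and
Corollary \ref{C:oneflag} give models with $A_0\cap A_1=C$ and a flag $F\subset A_1$
with $F\nind_CA_0$. Let $G$ be a base-point of $F$ over $A_0$, with word $v$. By
Proposition \ref{P:forking}(3), there is a colour $\gamma\notin\sr(v)$ with
$G(\gamma)\notin C$. Then $G(\gamma)\neq F(\gamma)$, so $\gamma\in|v|$. The component
of $|v|$ containing $\gamma$ includes an end $t$ of $v$. This letter is large and does
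not contain $\gamma$. So some component of $\Gamma$ properly contains a large letter,
which is the stated condition.

Conversely, a component with at least three colours contains distinct colours
$\gamma_0$ and $\gamma_1$ with a common neighbour $\delta$. Then
$\Delta=\{\gamma_0,\delta,\gamma_1\}$ and $X_i=\{\gamma_i\}$ form a layering of height
$1$. An edge with no bounded colour also gives such a layering.

There remains the case of a component $\{\gamma,\delta\}$ with
$q_\gamma<q_\delta=\infty$. The vertices of these colours form a forest, in which the
$\gamma$-vertices have infinite valency and the $\delta$-vertices have valency
$q_\gamma$. Let $a$ and $a'$ be $\gamma$-vertices at distance two. All such pairs have
the same type, by Corollary \ref{C:types}, since they come from two flags in a common
$\gamma$-panel. Hence neither of $a$, $a'$ is algebraic over the other. If they were
independent over $\aclq(a)\cap\aclq(a')$, independent Morley sequences over this set
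would give infinite families $(a_i)$ and $(a'_j)$ with every $a_i$ at distance two from
every $a'_j$. However, only finitely many vertices of this forest are at distance two
from each of two distinct $\gamma$-vertices. So $\psq$ is not $1$-based, that is, it
is $1$-ample.
\end{proof}

\begin{cor}\label{C:infinite}
The degree of ampleness of $\psq$ is at most $\ell(\Gamma)$. Equality holds if no
colour is bounded, that is, for the theory $\psg$.
\end{cor}

\begin{proof}
In a layering of height $n$, a shortest path in $\Delta$ from $X_0$ to $X_n$ is
induced and meets every $X_i$. So it has at least $n$ edges. Moreover, a $1$-ample
theory $\psq$ requires an edge in $\Gamma$. If no colour is bounded, an induced path
with $n$ edges, divided into singletons, is a layering of height $n$.
\end{proof}

For example, $\psg$ is CM-trivial if and only if every component of $\Gamma$ is a
complete graph. If $\Gamma$ is a tree, the degree of $\psg$ is its diameter. Finite
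panels can lower the degree by about a third, but by no more.

\begin{cor}\label{C:path}
Let $m=\ell(\Gamma)\geq1$. For every $q$, the degree of ampleness of $\psq$ is at
least $\lfloor(2m-1)/3\rfloor$. Equality holds if $\Gamma=[0,m]$ and all colours are
bounded.
\end{cor}

\begin{proof}
For $n\geq1$, the inequality $3n\leq2m-1$ is equivalent to
$m\geq\lceil3(n-1)/2\rceil+2$. Assume that it holds, and let $\Delta=[0,m]$ be an
induced path. Put $X_i=\{\lceil3i/2\rceil\}$ for $i<n$, and $X_n=\{m\}$. For $i<n$,
the colour in $X_i$ has a neighbour congruent to $1$ modulo $3$ and smaller than $m$,
which belongs to no layer. Neither does the neighbour $m-1$ of $m$. So this is a
layering of height $n$.

Conversely, let $\Gamma=[0,m]$ with all colours bounded, and suppose that $\psq$ is
$n$-ample. If $n=1$, then $m\geq2$ by Theorem \ref{T:main}. Otherwise take a layering
of height $n$. By (L1), possibly after reversing $\Gamma$, there are colours
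$j_0<\dots<j_n$ with $j_i\in X_i$. Condition (L2) forces $j_1\geq2$ and
$j_{n-1}\leq m-2$, as well as $j_{i+1}\geq j_{i-1}+3$ for $0<i<n$. Hence
$j_i\geq\lceil3i/2\rceil$ for all $i$, and $m\geq\lceil3(n-1)/2\rceil+2$.
\end{proof}

\begin{cor}\label{C:hyperbolic}
Suppose that $\Gamma$ is connected and all colours are bounded. Then $\psq$ is
CM-trivial if and only if $W$ is word-hyperbolic.
\end{cor}

\begin{proof}
By Moussong's theorem \cite[Corollary 12.6.3]{Da08}, the group $W$ is
word-hyperbolic if and only if no two edges of $\Gamma$ commute, as letters. We show
that two commuting edges exist exactly when there is a layering of height $2$.

Given such a layering, choose $\gamma_0\in X_0$ and $\gamma_2\in X_2$. By (L2), each
of them lies on an edge of $\Delta\setminus X_1$. By (L1), these edges lie in
different components of $\Delta\setminus X_1$, so they commute.

Conversely, let $\{\gamma_0,\delta_0\}$ and $\{\gamma_2,\delta_2\}$ be commuting
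edges, labelled so that a shortest path between them has the form
$\delta_0,\gamma_1,\ldots,\delta_2$. Let $\Delta$ be the union of this path and the
two edges, and put $X_i=\{\gamma_i\}$. By minimality, $\gamma_1$ is the only colour of
$\Delta$ outside the first edge with a neighbour in that edge, so (L1) holds. The
colour $\delta_0$ witnesses (L2) for $\gamma_0$ and $\gamma_1$, and $\delta_2$
witnesses it for $\gamma_2$.
\end{proof}

\end{document}
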